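\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\half}{\tfrac12}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}

\begin{document}

\begin{center}
{\LARGE\bf Long time correlators of supersymmetric black holes\\[2mm] are probabilities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
We compute the zero energy correlators of ${\cal N}=2$ JT supergravity coupled to free neutral matter, for any number of operators, any dimensions, and any $R$ charge of the ground states. In momentum space the fermion determinant is a Jacobian. As a result, each chord diagram is a product of two point functions times the volume of a region of the unit cube. At zero $R$ charge this region is cut out by explicit polynomials that depend only on which chords cross. We then study the eigenvalues of an operator of dimension $\Delta$ projected to the ground states. Lin, Maldacena, Rozenberg and Shan expected a square root edge for all $\Delta>0$. We show that the spectrum is bounded if and only if $\Delta>1/2$. For $\Delta\le1/2$ we find the leading behavior of the tail, including its coefficient. At zero $R$ charge we establish the square root edge for $\Delta\ge5/4$.
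\end{abstract}

\tableofcontents

\section{Introduction}

The ground states of a supersymmetric black hole can be probed by projecting simple operators onto them. The observables are
\be\label{obs}
\tr_j[\hat O_1\cdots\hat O_{2n}]\,,\qquad \hat O=P_jOP_j\,,
\ee
where $P_j$ projects onto zero energy states of $R$ charge $j$, with $|j|<\half$, and $\tr_j1=1$. Lin, Maldacena, Rozenberg and Shan \cite{LMRS} studied these correlators in ${\cal N}=2$ JT supergravity. For a neutral operator of dimension $\Delta$ they found
\be\label{cdef}
c\equiv\tr_j\hat O^2=\frac{\cos\pi j}{\pi}\,\frac{\Gamma(\Delta+1)^2\,\Gamma(\Delta+\half+j)\,\Gamma(\Delta+\half-j)}{\Gamma(2\Delta+1)}\,.
\ee
They wrote the higher correlators as superspace integrals, whose evaluation and convergence they left open. They also pointed out that the measure for the boundary positions is not positive.

Several pieces of the answer have been found since. Penington and Witten \cite{PW} quantized the theory canonically, showed that the projected operators generate a type II$_1$ factor, and found the three point function at $j=0$. G.~Lin \cite{GLin} obtained three point functions and the crossed four point function from integrals over geodesic lengths. Xu \cite{Xu}, building on \cite{BLY}, expressed the crossed four point function of the double scaled model through a $6j$ symbol. We are not aware of an evaluation of a general diagram.

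Here we evaluate all the disk correlators of free neutral fields. Each is a sum over Wick contractions, or chord diagrams $\D$, and we show that
\be\label{main}
\tr_j[\hat O_1\cdots\hat O_{2n}]=\sum_{\D}\mathrm{Vol}(\R_\D)\prod_{\al\in\D}c_\al\,.
\ee
Here $c_\al$ is (\ref{cdef}) for the chord $\al$, and $\R_\D$ is a region of the unit cube $(0,1)^n$, the image of the explicit map (\ref{nicolai}). Thus every diagram is finite and positive, and its ratio to an uncrossed diagram is a probability. For $j=0$ this probability is elementary. Take independent variables $U_\al\in(0,1)$ with $U_\al^{2\Delta_\al}$ uniformly distributed. Then
\be\label{mainzero}
\mathrm{Vol}(\R_\D)=\mathrm{Prob}\big[\,\Xi_S(U)>0\ \text{ for all } S\subseteq\D\,\big]\,,\qquad
\Xi_S(U)=\sum_{T\subseteq S}(-1)^{|T|+\mathrm{cr}(T)}\prod_{\al\in T}U_\al\,,
\ee
where $\mathrm{cr}(T)$ is the number of crossings among the chords in $T$.

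Having all the moments, we can study the eigenvalue distribution $\mu$ of $\hat O$. The eigenvalues of this operator are used to diagnose chaos among BPS states \cite{CLS}, and have been modeled with random projectors \cite{Johnson,BFL}. In gravity $\mu$ is a semicircle as $\Delta\to\infty$ and a Gaussian as $\Delta\to0$, and it was conjectured in \cite{LMRS} that it has a square root edge for every $\Delta>0$. We find that this is false for $\Delta\le\half$. For every $|j|<\half$, the spectrum is bounded when $\Delta>\half$, while as $t\to\infty$
\begin{align}
\log\log\frac1{\mu(x>t)}&\sim\frac{t^2}{4c^2}\,, &&\Delta=\half\,,\label{tailhalf}\\
\log\frac1{\mu(x>t)}&\sim\frac{1-2\Delta}{2}\left(\frac t\sigma\right)^{\frac{2}{1-2\Delta}}, &&\Delta<\half\,.\label{tail}
\end{align}
The symbol $\sim$ means that the ratio tends to one, and
\be\label{sigma}
\sigma^2=c^2\Delta^{-2\Delta}H_\Delta\,,\qquad H_\Delta=\pi^{2\Delta-\frac12}\,\frac{\Gamma(\half-\Delta)}{\Gamma(1-\Delta)}\,.
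\ee
The number $H_\Delta$ is the sharp constant in the Hardy--Littlewood--Sobolev inequality \cite{Lieb}. In the other direction, we prove the conjecture for $j=0$ and $\Delta\ge\frac54$. We do not determine the shape of the edge in the remaining bounded cases.

In section \ref{secmom} we reduce each diagram to a determinant in momentum space. In section \ref{secvol} we recognize it as a Jacobian and derive (\ref{main}) and (\ref{mainzero}). Section \ref{secspec} treats the spectrum. The longer estimates are in the appendices.

\section{Zero energy correlators in momentum space}\label{secmom}

\subsection{Basic set up}

We use the canonical description of \cite{PW}, in the notation and units of \cite{LMRS}. Besides the matter, a two sided wormhole has a length $\ell$, an $R$ symmetry Wilson line $a$, and two complex fermions $\psi_l,\psi_r$. After an $\ell$ dependent dilatation and an $a$ dependent $R$ rotation of the matter, the right supercharge and a neutral primary on the right boundary are
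\be\label{Q}
Q_r=\psi_r\big(i\partial_\ell+\half\partial_a\big)+e^{-\ell/2+ia}(\psi_l+g)\,,\qquad O_r=e^{-\Delta\ell}\,O(0)\,.
\ee
Here $g$ is a Poincar\'e supercharge of the matter, so $\{g,\bar g\}$ is its Poincar\'e energy, and $O(0)$ is the boundary operator in rigid AdS$_2$. The trace (\ref{obs}) is the expectation value in the empty zero energy wormhole of charge $j$.

We take $O$ to be the Hermitian bottom component of a free neutral multiplet, with $\langle O(x)O(0)\rangle=|x|^{-2\Delta}$. It creates a particle of energy $\om$ with weight $d\om\,\om^{2\Delta-1}/\Gamma(2\Delta)$. On this particle $g=\sqrt\om\,\psi$, with $\psi$ a canonical fermion. The four states of the multiplet at energy $\om$ form two doublets of $\psi$. The state created by $O$ is bosonic, and it has $\langle\bar\psi\psi\rangle=\half$ because $O$ is neutral. So the mode $\psi$ is maximally mixed.

Number the operators $1,\dots,2n$ in the order in which they act. In a given Wick contraction, the chord $\al$ is created at $\al^-$ and annihilated at $\al^+>\al^-$. It carries an energy $\om_\al$ and a mode $\psi_\al$. We also set $\psi_0=\psi_l$. Just after operator $i$ we have $\psi_l+g=\sqrt{k_i}\;\n_i\cdot\psi$, where
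\be
k_i=1+\sum_{\al^-\le i<\al^+}\om_\al\,,\qquad
\n_i=\frac1{\sqrt{k_i}}\Big(\e_0+\sum_{\al^-\le i<\al^+}\sqrt{\om_\al}\,\e_\al\Big)
\ee
and $\n_i$ is a unit vector in $\mathbb R^{n+1}$. Then (\ref{Q}) is the supercharge of the empty wormhole, with $\ell$ shifted by $\log k$. Its normalized ground states follow from those of \cite{LMRS}:
\be\label{ground}
\big(-\chi_-\,\bar\psi_r+i\chi_+\,\n\cdot\bar\psi\big)|\xi\rangle\,,\qquad
\chi_\pm(k,\ell)=2\sqrt{\frac{k\cos\pi j}{\pi}}\;e^{-\ell/2}K_{\frac12\pm j}\big(2\sqrt k\,e^{-\ell/2}\big)\,.
\ee
Here $\xi$ is any state of the modes orthogonal to $\n$, that is, an element of the exterior algebra of $\n^\perp$. We dropped the phases $e^{i(j\pm1/2)a}$, which cancel in all matrix elements.

\subsection{The vertex}

Let $\om_i$ be the energy of the chord that ends at operator $i$, and define
\be
\kappa_i=1+\sum_{\al^-<i<\al^+}\om_\al\,,\qquad \kappa_i'=\kappa_i+\om_i\,,\qquad s_i=\frac{\om_i}{\kappa_i}\,.
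\ee
So $\kappa_i$ and $\kappa'_i$ are the smaller and the larger of $k_{i-1},k_i$. The vectors $\n_{i-1}$ and $\n_i$ make an angle $\vartheta_i$, with $\cos\vartheta_i=(1+s_i)^{-1/2}$. The matrix element of $e^{-\Delta\ell}$ between two states (\ref{ground}) is
\be\label{overlap}
I_-\langle\xi'|\xi\rangle+I_+\langle\n_i\wedge\xi'|\n_{i-1}\wedge\xi\rangle\,,\qquad
I_\pm=\int d\ell\,e^{-\Delta\ell}\chi_\pm(\kappa_i,\ell)\chi_\pm(\kappa_i',\ell)\,.
\ee
In the plane of $\n_{i-1}$ and $\n_i$ there is one mode orthogonal to $\n$. It is the mode $\e_\al$ of the chord, before creation or after annihilation. Equation (\ref{overlap}) says that the vertex rotates this plane so that $\n_{i-1}\to\n_i$. It also multiplies by $A=I_-+I_+\cos\vartheta$ if that mode is empty, and by $B=I_-\cos\vartheta+I_+$ if it is filled. The integrals are done in appendix \ref{appvertex}:
\be\label{AB}
A=c\,\kappa^{-\Delta}(\cos\vartheta)^{\frac12+j}F_-(s)\,,\qquad B=c\,\kappa^{-\Delta}(\cos\vartheta)^{\frac12-j}F_+(s)\,,
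\ee
\be
F_\pm(s)={}_2F_1\big(\Delta,\,\Delta+\half\pm j;\,2\Delta+1;\,-s\big)\,.
\ee

\subsection{Assembling the diagram}

Since each $\psi_\al$ is maximally mixed, the diagram is
\be\label{W}
W_\D=\int\prod_\al\frac{d\om_\al\,\om_\al^{2\Delta_\al-1}}{\Gamma(2\Delta_\al)}\;\F\,,
\ee
where $\F$ is the normalized trace of the product of the vertices over the $2^n$ states $\xi$. In particular
\be\label{Fbound}
|\F|\le\prod_i\max(A_i,B_i)\,.
\ee
The factors $A,B$ act on a chord only before it is created or after it is annihilated, so we can collect them at the two ends of the product. The trace of a linear map $M$ on the exterior algebra is $\det(1+M)$. Therefore
\be
\F=2^{-n}\det(\mathsf A+R\,\mathsf B)\,,\qquad \mathsf A=\mathrm{diag}(A_{\al^-}A_{\al^+})\,,\qquad \mathsf B=\mathrm{diag}(B_{\al^-}B_{\al^+})\,,
\ee
where $R$ is the product of the rotations, acting on $\e_0^\perp$.

To find $R$, write the components of a vector in $\n^\perp$ as $\sqrt{\om_\al}\,v_\al$. The creation of chord $\beta$ sends $\e_\beta\to\cos\vartheta\,\e_\beta-\sin\vartheta\,\n$. This multiplies $v_\beta$ by $\cos\vartheta$, and shifts the $v_\al$ of every other open chord by $-\cos\vartheta\,\om_\beta v_\beta/\kappa$. Annihilation is the inverse operation. Let $z_\al$ and $z'_\al$ be the values of $\om_\al v_\al$ before creation and after annihilation. Adding up the shifts along each chord gives
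\be
(1-\Pi_+)\mathsf C_+z'=(1-\Pi_-)\mathsf C_-z\,,\qquad
(\Pi_\pm)_{\al\beta}=\begin{cases}\om_\al/\kappa_{\beta^\pm}&\text{if }\al^-<\beta^\pm<\al^+\,,\\0&\text{otherwise}\,,\end{cases}
\ee
with $\mathsf C_\pm=\mathrm{diag}(\cos\vartheta_{\al^\pm})$. The matrix $\Pi_+$ is strictly triangular when we order the chords by $\al^+$, so $\det(1-\Pi_+)=1$. Hence
\be
\F=2^{-n}\det\big[(1-\Pi_+)\mathsf A+(1-\Pi_-)\mathsf B\,\mathsf C_-\mathsf C_+^{-1}\big]\,.
\ee
Since $k_{2n}=k_0$, we have $\det\mathsf C_+=\det\mathsf C_-$. We may therefore multiply the matrix on the right by $(\mathsf C_+\mathsf C_-^{-1})^{\frac12+j}$. Inserting (\ref{AB}) we obtain
\be\label{Fdet}
\F=\det\big[(1-\Pi_+)w_++(1-\Pi_-)w_-\big]\prod_\al c_\al^2\,,
\ee
where $w_\pm$ are diagonal, with entries
\be\label{wdef}
w_{\pm,\al}=\half(\kappa_{\al^-}\kappa_{\al^+})^{-\Delta_\al}\,(1+s_{\al^\pm})^{-\frac12\mp j}\,F_\mp(s_{\al^-})F_\mp(s_{\al^+})\,.
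\ee

This integrand is positive. To see it, write
\be\label{Fpos}
\F=\det(1-\Pi)\prod_\al c_\al^2(w_{+,\al}+w_{-,\al})\,,\qquad \Pi=(\Pi_+w_++\Pi_-w_-)(w_++w_-)^{-1}\,.
\ee
The entries of $\Pi_\pm$ are non-negative, and column $\beta$ sums to $1-1/\kappa_{\beta^\pm}<1$. The columns of $\Pi$ are averages of these. So $\Pi$ has spectral radius less than one, and $\det(1-\Pi)>0$.

\section{The correlators as volumes}\label{secvol}

\subsection{A Nicolai map}

In a supersymmetric theory the fermion determinant is sometimes the Jacobian of a change of bosonic variables \cite{Nicolai}. This happens here. Define
\be
\phi_\pm(s)=N_\pm\,s^\Delta F_\pm(s)\,,\qquad N_\pm=\frac{\Gamma(\Delta+1)\Gamma(\Delta+\half\pm j)}{\Gamma(2\Delta+1)\Gamma(\half\pm j)}\,,\qquad N_+N_-=\frac c{\Gamma(2\Delta+1)}\,.
\ee
The normalization makes $\phi_\pm(\infty)=1$. In appendix \ref{appvertex} we show that
\be\label{ode}
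s\,\partial_s\big(s^\Delta F_\pm\big)=\Delta\,(1+s)^{-\frac12\mp j}\,s^\Delta F_\mp\,,
\ee
so each $\phi_\pm$ increases from $0$ to $1$. The new variables are
\be\label{nicolai}
Y_\al=\phi_-\Big(\frac{\om_\al}{\kappa_{\al^-}}\Big)\,\phi_+\Big(\frac{\om_\al}{\kappa_{\al^+}}\Big)\in(0,1)\,,
\ee
where the functions are those for dimension $\Delta_\al$. From the definitions and (\ref{ode}),
\be
\frac{\partial\log s_{\beta^\pm}}{\partial\log\om_\al}=(1-\Pi_\pm)_{\al\beta}\,,\qquad
\frac{\partial Y_\beta}{\partial\log s_{\beta^\pm}}=\frac{c_\beta\,\om_\beta^{2\Delta_\beta}}{\Gamma(2\Delta_\beta)}\,w_{\pm,\beta}\,.
\ee
Comparing with (\ref{Fdet}), we see that the entire integrand of (\ref{W}) is $\prod_\al c_\al\,dY_\al$.

The map is one to one. Suppose $\om\neq\tilde\om$. After possibly exchanging them, the largest ratio $t=\tilde\om_\al/\om_\al$ exceeds one. Every $\kappa$ contains the constant $1$, so $\tilde\kappa_i<t\kappa_i$. Hence $\tilde Y_\al>Y_\al$ for the chord with the largest ratio. We conclude that
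\be
W_\D=\mathrm{Vol}(\R_\D)\prod_\al c_\al\,,\qquad \R_\D=\{Y(\om):\ \text{all }\om_\al>0\}\,,
\ee
which is (\ref{main}).

The region $\R_\D$ is open, since the Jacobian never vanishes. It is also closed under lowering coordinates: if $0<\tilde Y_\al\le Y_\al(\om)$ for all $\al$, then $\tilde Y\in\R_\D$. This follows from a monotone iteration of the type used in \cite{Yates}. Lower each $\om_\al$ until $Y_\al=\tilde Y_\al$, holding the other energies at their old values. Lowering the other energies can only raise $Y_\al$, so the new point again has $Y\ge\tilde Y$. Repeating this gives a decreasing sequence, bounded below by the solution with all $\kappa=1$. Its limit maps to $\tilde Y$.

\subsection{The sector with zero $R$ charge}\label{seczero}

For $j=0$ the hypergeometric functions are algebraic:
\be\label{phizero}
\phi_\pm=u^\Delta\,,\qquad u=\frac{\sqrt{1+s}-1}{\sqrt{1+s}+1}\,,\qquad c=16^{-\Delta}\Gamma(2\Delta+1)\,.
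\ee
Setting $p_i=\sqrt{k_i}$ and $y_i=p_{i-1}+p_i$, we get
\be\label{Udef}
Y_\al=U_\al^{2\Delta_\al}\,,\qquad U_\al=\frac{\om_\al}{y_{\al^-}\,y_{\al^+}}\,.
\ee
The range $\mathcal U_\D$ of the variables $U$ does not depend on the dimensions. We now find it.

Because $p_i^2-p_{i-1}^2=\pm\om_i$, equation (\ref{Udef}) is linear in $p$:
\be\label{linear}
p_i-p_{i-1}=(\mathsf Uy)_i\,,\qquad \mathsf U_{\al^-\al^+}=-\mathsf U_{\al^+\al^-}=U_\al\,,
\ee
with the other entries of $\mathsf U$ equal to zero. Conversely, a positive solution with $p_0=1$ defines energies $\om_\al=U_\al y_{\al^-}y_{\al^+}$ that map to $U$. Summing (\ref{linear}) from both ends gives
\be\label{summed}
\big[(1-\mathsf{EU})y\big]_i=p_0+p_{2n}\,,\qquad \mathsf E_{il}=\mathrm{sign}(i-l)\,.
\ee
Antisymmetric matrices obey the standard identity $\det(1+MM')=\big(\sum_J(-1)^{|J|/2}\,\mathrm{Pf}M_J\,\mathrm{Pf}M'_J\big)^2$, where $J$ runs over even sets of indices. All the principal Pfaffians of $-\mathsf E$ equal one. The Pfaffian of $\mathsf U_J$ vanishes unless $J$ consists of the endpoints of a set $T$ of chords, and then it is $(-1)^{\mathrm{cr}(T)}\prod_TU_\al$. Therefore
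\be
\det(1-\mathsf{EU})=\Xi_\D(U)^2\,,
\ee
with $\Xi$ as in (\ref{mainzero}).

First, $\Xi_\D$ vanishes at any boundary point of $\mathcal U_\D$ where all $U_\al>0$. As we approach such a point, $\om$ leaves every compact subset of the positive orthant. Since $\om_\al\ge4U_\al$, it must be unbounded, so $|y|\to\infty$. The right side of (\ref{summed}) equals $2$, so any limit of $y/|y|$ is a null vector of $1-\mathsf{EU}$.

Second, $\Xi_\D$ does not vanish inside $\mathcal U_\D$. A null vector would give a nonzero solution $\tilde p$ of (\ref{linear}) with $\tilde p_0=-\tilde p_{2n}$. Let $p$ be the positive solution, with $p_0=p_{2n}=1$. The antisymmetry of $\mathsf U$ gives
\be
2(p_{2n}\tilde p_{2n}-p_0\tilde p_0)=y\cdot\mathsf U\tilde y+\tilde y\cdot\mathsf Uy=0\,,
\ee
so $\tilde p_0=\tilde p_{2n}=0$. For small $\epsilon$, $p+\epsilon\tilde p$ would then give different energies with the same $U$, and the map would not be one to one. Since $\Xi_\D(0)=1$ and we can lower $U$ to zero within the region, $\Xi_\D>0$ on $\mathcal U_\D$.

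Deleting chords at fixed energies can only raise the remaining $U_\al$. So $U\in\mathcal U_\D$ implies that its restriction to any $S\subseteq\D$ lies in $\mathcal U_S$, and hence that $\Xi_S(U)>0$. Conversely, suppose that all $\Xi_S(U)>0$. These numbers are the values of the multilinear function $\Xi_\D$ at the corners of the box $\prod_\al[0,U_\al]$, so $\Xi_\D>0$ on the whole box. The segment from the origin to $U$ starts in $\mathcal U_\D$ and cannot meet its boundary. Thus $U\in\mathcal U_\D$, which proves (\ref{mainzero}).

\subsection{Some examples and checks}

If no chords cross, we can solve (\ref{nicolai}) for any $Y$, starting from the outermost chords. The volume is then one. For a single chord this reproduces (\ref{cdef}), for all $\Delta$ and $j$. This is a real check, since a priori (\ref{W}) is $c^2$ times an integral of hypergeometric functions.

For two crossing chords, both $Y$'s increase along the ray $\om_2=t\om_1$. They tend to $Y_1=\phi_+(1/t)$ and $Y_2=\phi_-(t)$, and $\R_\D$ is the region below this curve. Its area $q$ is the probability that $s_1s_2<1$, for independent variables with distribution functions $\phi_+$ and $\phi_-$. The Mellin transforms (\ref{mellin}) give
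\be\label{qgen}
q=\frac{\Delta_1\Delta_2\cos\pi j}{\pi}\int\frac{dz}{2\pi i}\,
\frac{\Gamma(z)\Gamma(1+z)\Gamma(\half+j+z)\Gamma(\half-j+z)\Gamma(\Delta_1-z)\Gamma(\Delta_2-z)}{\Gamma(1+\Delta_1+z)\Gamma(1+\Delta_2+z)}\,,
\ee
on a vertical contour with $0<\mathrm{Re}\,z<\min(\Delta_1,\Delta_2)$. This is symmetric in $\Delta_1,\Delta_2$, as the cyclicity of the trace requires, although cyclicity was not manifest in our derivation. For $j=0$ the region is $U_1+U_2+U_1U_2<1$, and
\be\label{qzero}
q=\int_0^1d\big(U^{2\Delta_1}\big)\Big(\frac{1-U}{1+U}\Big)^{2\Delta_2}
=\frac{\Gamma(2\Delta_1+1)\Gamma(2\Delta_2+1)}{\Gamma(2\Delta_1+2\Delta_2+1)}\,{}_2F_1(2\Delta_1,2\Delta_2;2\Delta_1+2\Delta_2+1;-1)\,.
\ee
For large equal dimensions the maximum of the integrand gives $(\sqrt2-1)^{4\Delta}$, in agreement with the saddle point of \cite{LMRS}. This two chord diagram is the one treated in \cite{GLin,Xu}. We have not compared our expressions with theirs term by term.

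If all $n$ chords cross each other and $j=0$, then $\Xi_S=\mathrm{Re}\big[(1+i)\prod_S(1+iU_\al)\big]$. So the maximally crossed $2n$ point function is given by
\be\label{complete}
\mathrm{Vol}(\R_\D)=\mathrm{Prob}\Big[\sum_\al\arctan U_\al<\frac\pi4\Big]\,.
\ee
For one field we then have $\tr_0\hat O^4=c^2(2+q)$ and $\tr_0\hat O^6=c^3(5+6q+3q^2+q_3)$, where $q_3$ is (\ref{complete}) for $n=3$.

\section{The spectrum of a projected operator}\label{secspec}

We now take a single field and set $m_{2n}=\tr_j\hat O^{2n}$. The odd moments vanish. By (\ref{main}), $m_{2n}\le(2n-1)!!\,c^n$, so the moments determine a unique symmetric distribution $\mu$.

It is easy to see why $\Delta=\half$ should be special. In (\ref{complete}) each $U_\al$ must be of order $1/n$, so the volume is roughly $n^{-2\Delta n}$. The number of diagrams is roughly $n^n$. If the other diagrams are of similar size, the moments grow faster than exponentially when $\Delta<\half$. We now make this precise.

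\subsection{A bounded spectrum for $\Delta>\half$}

Split $\hat O=b+b^\dagger$ into parts that remove and add a particle. By (\ref{AB}) and (\ref{ode}), adding a particle of energy $\om$ multiplies the squared norm of a zero energy state by
\be
\frac{d\om\,\om^{2\Delta-1}}{\Gamma(2\Delta)}\,\frac{A^2+B^2}{2}=c\,d\nu(s)\,,\qquad \nu=\phi_+\phi_-\,.
\ee
This is before symmetrization. If the final state has $n'$ particles, then $b^\dagger\Psi=(n')^{-1/2}\sum_\al\Psi_\al$, where in $\Psi_\al$ the new particle is $\al$. We apply the usual Fock space estimate. Choose positive weights $\varrho(s_\al)$ whose sum over the particles is at most one. The Cauchy--Schwarz inequality at fixed energies gives $|\sum_\al\Psi_\al|^2\le\sum_\al|\Psi_\al|^2/\varrho(s_\al)$, so
\be\label{CS}
\|b^\dagger\Psi\|^2\le c\,\|\Psi\|^2\int\frac{d\nu(s)}{\varrho(s)}\,.
\ee
We can take $\varrho=s/(1+s)$, since this equals $\om_\al/k$ in the final state. At small $s$ we have $\nu\propto s^{2\Delta}$, so the integral converges for $\Delta>\half$. Therefore
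\be\label{norm}
\|\hat O\|\le2\sqrt{c\lambda}\,,\qquad \lambda=\int d\nu\,\frac{1+s}{s}\,,\qquad \lambda\big|_{j=0}=1+\frac1{2(4\Delta^2-1)}\,.
\ee
In the last formula we used $\nu=u^{2\Delta}$ and $(1+s)/s=(1+u)^2/4u$. As $\Delta\to\infty$ the $j=0$ bound approaches the edge of the semicircle.

\subsection{The tails for $\Delta\le\half$}

For $\Delta=\half$ the integral in (\ref{norm}) diverges logarithmically, because $d\nu\approx c\,ds$ at small $s$. But $m_{2n}$ involves at most $n$ particles, so we can use $\varrho=(1-\epsilon)s/(1+s)+\epsilon/n$ in (\ref{CS}). This gives $m_{2n}^{1/n}\le(4+o(1))\,c^2\log n/(1-\epsilon)$ for every $\epsilon>0$. The matching lower bound is in appendix \ref{applower}. For $\Delta<\half$ the two bounds are in appendices \ref{applower} and \ref{appupper}. The result is
\be\label{moments}
m_{2n}^{1/n}\sim4c^2\log n\quad(\Delta=\half)\,,\qquad\qquad
m_{2n}^{1/n}\sim\sigma^2\Big(\frac{2n}{e}\Big)^{1-2\Delta}\quad(\Delta<\half)\,.
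\ee
In both cases the spectrum is unbounded. The lower bounds rely on the positivity of (\ref{Fpos}), which lets us restrict to a chosen family of configurations.

It remains to convert moments into tails. Let $N$ be even. For $\Delta<\half$, set $\gamma=2/(1-2\Delta)$ and $t_N=\sigma N^{1/\gamma}$, so that $m_N=t_N^Ne^{-N/\gamma+o(N)}$. Markov's inequality gives $\mu(|x|>t_N)\le e^{-N/\gamma+o(N)}$. For the reverse bound, consider the probability measure $x^Nd\mu/m_N$. If $\theta N$ is even, the average of $|x/t_N|^{(\theta-1)N}$ in this measure is
\be
\exp\Big[\frac N\gamma(\theta\log\theta-\theta+1)+o(N)\Big]\,.
\ee
The exponent vanishes to second order at $\theta=1$. Markov's inequality with $\theta$ slightly above and below one then shows that this measure concentrates at $|x|=(1+o(1))t_N$. So for large $N$
\be
\mu\big(|x|>(1-\epsilon)t_N\big)\ge\half\,m_N\,[(1+\epsilon)t_N]^{-N}\,,
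\ee
and (\ref{tail}) follows.

For $\Delta=\half$, set $t_N=2c\sqrt{\log N}$. Markov's inequality gives $\mu(|x|>(1+\epsilon)t_N)\le(1+\epsilon)^{-N+o(N)}$. The Paley--Zygmund inequality gives $\mu(|x|>(1-\epsilon)t_N)\ge m_N^2/4m_{2N}=e^{-o(N)}$. Together they imply (\ref{tailhalf}).

\subsection{The square root edge}

Now set $j=0$, and rescale $\hat O$ so that $c=1$. Call a diagram connected if its crossing graph is connected. The polynomials $\Xi_S$ factorize over connected components, and so does the volume. The endpoints of the components form a non-crossing partition. As in \cite{BS}, it follows that the free cumulants of $\mu$ are
\be
r_{2n}(\Delta)=\sum_{\D\ \mathrm{connected}}(2\Delta)^n\int_{\mathcal U_\D}\prod_\al U_\al^{2\Delta-1}dU_\al>0\,.
\ee
In other words, the resolvent $G(E)=\sum_nm_{2n}E^{-2n-1}$ obeys
\be\label{Ktransform}
\mathcal K(G(E))=E\,,\qquad \mathcal K(z)=\frac1z+\sum_{n\ge1}r_{2n}z^{2n-1}\,,\qquad r_2=1\,.
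\ee
Let $z_{\max}(\Delta)$ be the radius of convergence of this series. We will show that $z_{\max}>1$ for $\Delta\ge\frac54$.

We start from a reference dimension $\Delta_0>\half$. All coefficients in (\ref{Ktransform}) are positive, so the series converges at $z=G(E)$ whenever $E>2\sqrt\lambda$. The uncrossed diagrams alone give $G(E)\ge\half(E-\sqrt{E^2-4})$. Thus $z_{\max}(\Delta_0)\ge\sqrt\lambda-\sqrt{\lambda-1}$, with $\lambda$ evaluated at $\Delta_0$.

Next we use that $\mathcal U_\D$ does not depend on $\Delta$. In appendix \ref{appconn} we show that on this region every connected diagram obeys
\be\label{conn}
\prod_\al U_\al\le(\sqrt2-1)^{2(n-1)}\,.
\ee
So for $\Delta\ge\Delta_0$ we have $r_{2n}(\Delta)\le(\Delta/\Delta_0)^n(\sqrt2-1)^{4(\Delta-\Delta_0)(n-1)}r_{2n}(\Delta_0)$, and
\be
z_{\max}(\Delta)^{-2}\le\frac\Delta{\Delta_0}\,(\sqrt2-1)^{4(\Delta-\Delta_0)}\big(\sqrt\lambda+\sqrt{\lambda-1}\big)^2\,.
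\ee
Take $\Delta_0=\frac34$, for which $\lambda=\frac75$. At $\Delta=\frac54$ the right side is $\frac13(3-2\sqrt2)(9+2\sqrt{14})<0.95$, and it decreases for larger $\Delta$.

Therefore $\mathcal K$ is analytic for $0<|z|\le1$. On $(0,1]$ it has $\mathcal K''>0$, with $\mathcal K'(0^+)=-\infty$ and $\mathcal K'(1)>0$. So it has a non-degenerate minimum $E_*=\mathcal K(z_*)$ at some $z_*<1$. The inverse function $G$ is analytic at all real $E>E_*$, and near $E_*$ it has a convergent expansion in powers of $\sqrt{E-E_*}$. The moments are non-negative, so by Pringsheim's theorem $E_*$ is the edge of the spectrum. The imaginary part of $G$ gives
\be
\frac{d\mu}{dx}=\frac1\pi\sqrt{\frac{2(E_*-x)}{\mathcal K''(z_*)}}\;\big[1+O(E_*-x)\big]\,,\qquad j=0\,,\quad\Delta\ge\tfrac54\,.
\ee

\section{Discussion}

We found that the zero energy correlators of free neutral matter have a positive measure, once we use the energies of the chords in place of the positions of their endpoints. In the variables $Y$ this measure is flat. The effect of gravity on a crossing is to exclude part of the unit cube.

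The spectrum of $\hat O$ changes character at $\Delta=\half$, which is the Breitenlohner--Freedman value in AdS$_2$. Below it, the high moments have the same growth as the trial configurations of appendix \ref{applower}. In these the operators are spread uniformly around a circle and joined by long chords. The conformal symmetry of the Hardy--Littlewood--Sobolev problem is the $SL(2)$ symmetry that moves this circle in the bulk.

All our statements are at disk level, so $S_0\to\infty$ is taken first. At finite $S_0$ the matrix $\hat O$ is finite and its spectrum must end. Heuristically, (\ref{tail}) should hold until $\mu(x>t)$ is of order $e^{-S_0}$. The largest eigenvalue would then exceed the width of the distribution by a factor of order $S_0^{1/2-\Delta}$. We have not derived this.

We have also not found the edge exponent for $\half<\Delta<\frac54$, or for $j\neq0$. The value $\frac54$ comes from our estimates and need not be a transition. It would be interesting to know whether a Nicolai map exists for charged operators, for interacting matter, or with ${\cal N}=4$ supersymmetry.

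\appendix

\section{Computing the vertex}\label{appvertex}

The integral of two Bessel functions, formula 6.576.4 of \cite{GR}, gives
\be
I_\pm=c\,\kappa^{-\Delta}\,\frac{\Delta+\half\pm j}{2\Delta+1}\,(1+s)^{\frac34\pm\frac j2}\,{}_2F_1\big(\Delta+\tfrac32\pm j,\,\Delta+1;\,2\Delta+2;\,-s\big)\,.
\ee
Write $F={}_2F_1$. We need Euler's transformation and one contiguous relation, which can be checked term by term:
\begin{align}
F(\mathsf a,\mathsf b;\mathsf c;z)&=(1-z)^{\mathsf c-\mathsf a-\mathsf b}F(\mathsf c-\mathsf a,\mathsf c-\mathsf b;\mathsf c;z)\,,\label{euler}\\
(\mathsf c-1)F(\mathsf a,\mathsf b-1;\mathsf c-1;z)&=(\mathsf c-1-\mathsf a)F(\mathsf a,\mathsf b;\mathsf c;z)+\mathsf a(1-z)F(\mathsf a+1,\mathsf b;\mathsf c;z)\,.\label{contig}
\end{align}
In $A=I_-+I_+\cos\vartheta$, apply (\ref{euler}) to $I_+$. Then use (\ref{contig}) with $\mathsf a=\Delta+\half-j$, $\mathsf b=\Delta+1$ and $\mathsf c=2\Delta+2$. This gives the first formula in (\ref{AB}). The second follows from $j\to-j$. Equation (\ref{ode}) follows from $s\partial_s[s^{\mathsf a}F(\mathsf a,\mathsf b;\mathsf c;-s)]=\mathsf a\,s^{\mathsf a}F(\mathsf a+1,\mathsf b;\mathsf c;-s)$ and (\ref{euler}).

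Euler's integral says that $F_\pm(s)=\langle(1+ts)^{-\Delta}\rangle$, where $t$ has the beta distribution with parameters $(\Delta+\half\pm j,\,\Delta+\half\mp j)$. Hence
\be\label{Fineq}
(1+s)^{-\Delta}\le F_\pm(s)\le\min\big[1,\;C_0(1+s)^{-\Delta}\big]\,,\qquad C_0=\max_\pm\langle t^{-\Delta}\rangle<\infty\,.
\ee
Finally, the Mellin transform of the hypergeometric function gives, for $0<\mathrm{Re}\,z<\Delta$,
\be\label{mellin}
\int s^{-z}\,d\phi_\pm(s)=\frac{\Delta\,\Gamma(\Delta-z)\Gamma(1+z)\Gamma(\half\pm j+z)}{\Gamma(\half\pm j)\,\Gamma(1+\Delta+z)}\,.
\ee

\section{Lower bound on the moments}\label{applower}

Let $N=2n$. We keep only chords with $\om<\om_0$, where $\om_0\log n\to0$. The entries of $\Pi$ are then at most $\om_0$, and its column sums are at most $\theta=n\om_0/(1+n\om_0)$. So $\mathrm{Tr}\,\Pi^r\le n\om_0\theta^{r-1}$, and
\be
-\log\det(1-\Pi)=\sum_{r\ge1}\frac{\mathrm{Tr}\,\Pi^r}{r}\le(1+n\om_0)\log(1+n\om_0)=o(n)\,.
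\ee
Using $s_i\le\om_0$ and (\ref{Fineq}) in (\ref{wdef}) and (\ref{Fpos}), we get
\be\label{Flower}
\F\ge e^{-o(n)}\,c^N\prod_i(\kappa_i')^{-\Delta}\,.
\ee

We generate diagrams at random. Pick a probability density $\rho$ on the line and an interval $I$. Draw $n$ independent chords, with endpoints $x<x'$ in $I$ and energy $\om<\om_0$, from the distribution
\be\label{trial}
\frac2{\mathcal Z}\,[\rho(x)\rho(x')]^{1-\Delta}\,\frac{\om^{2\Delta-1}}{\Gamma(2\Delta)}\,e^{-\om(x'-x)}\,dx\,dx'\,d\om\,,
\ee
where $\mathcal Z$ is the normalization. Let $\tilde\rho$ be the density of a randomly chosen endpoint of such a chord. Below we arrange that
\be\label{conditions}
\tilde\rho\le(1+o(1))\,\rho\,,\qquad |I|=o(n)\,.
\ee
If all the endpoints were drawn independently from $\rho$, the $(2n-1)!!$ diagrams would be equally likely. Changing from that measure to (\ref{trial}), and using $\F>0$, gives
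\be
m_N\ge(2n-1)!!\;\mathcal Z^n\,\Big\langle\F\prod_i\rho(x_i)^\Delta\prod_\al e^{\om_\al(x'_\al-x_\al)}\Big\rangle\,.
\ee
The inequality $\log z\le z-1$ implies $(\rho/\kappa')^\Delta\ge(e/\Delta N)^\Delta e^{-\kappa'/N\rho}$. Combining this with (\ref{Flower}) and Jensen's inequality,
\be\label{jensen}
m_N\ge e^{-o(n)}(2n-1)!!\;\mathcal Z^nc^N\Big(\frac e{\Delta N}\Big)^{\Delta N}\exp\Big[n\,\langle\om(x'-x)\rangle-\Big\langle\sum_i\frac{\kappa'_i}{N\rho(x_i)}\Big\rangle\Big]\,.
\ee
The chords are independent, so the last average is at most
\be
\int_Idx_0\,\frac{\tilde\rho(x_0)}{\rho(x_0)}\Big[1+\om_0+n\,\big\langle\om\,\mathbf 1_{x<x_0<x'}\big\rangle\Big]\le(1+o(1))\big[\,|I|+n\,\langle\om(x'-x)\rangle\big]\,.
\ee
At fixed endpoints $\om(x'-x)$ is a gamma variable truncated from above, so its mean is at most $2\Delta$. The exponent in (\ref{jensen}) is therefore at least $-o(n)$. Since $(2n-1)!!\ge(N/e)^n$,
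\be\label{lower}
m_N^{1/n}\ge(1-o(1))\,c^2\Delta^{-2\Delta}\,\mathcal Z\,(N/e)^{1-2\Delta}\,.
\ee

For $\Delta<\half$ we choose $\rho$ so that $x=\sqrt n\tan\pi\tau$, with $\tau$ uniform on $(-\half,\half)$. Without the cutoffs, the $\om$ integral in (\ref{trial}) leaves a density proportional to $(\pi/|\sin\pi(\tau-\tau')|)^{2\Delta}$ in $\tau,\tau'$. Then $\tilde\rho=\rho$, and
\be
\mathcal Z=\int_0^1d\tau\,\Big(\frac\pi{\sin\pi\tau}\Big)^{2\Delta}=H_\Delta\,.
\ee
The cutoffs $\om_0=n^{-1/4}$ and $I=[-n^{3/4},n^{3/4}]$ remove a vanishing fraction of this measure. So (\ref{conditions}) holds and $\mathcal Z\to H_\Delta$.

For $\Delta=\half$ we take $\rho$ uniform on an interval of length $|I|=n/\log n$, and $\om_0=(\log n)^{-2}$. Then
\be
\mathcal Z\,\frac{\tilde\rho(x)}{\rho(x)}=\int_Idx'\,\frac{1-e^{-\om_0|x-x'|}}{|x-x'|}\,.
\ee
Both the maximum of this function and its average over $I$ are $2\log(\om_0|I|)+O(1)$. So (\ref{conditions}) holds and $\mathcal Z\sim2\log n$. In both cases (\ref{lower}) is the lower bound needed in (\ref{moments}).

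\section{Upper bound on the moments}\label{appupper}

Here $\Delta<\half$ and $N=2n$. We use Lieb's theorem \cite{Lieb}, which in one dimension states that for $h\ge0$
\be\label{HLS}
\int dx\,dx'\,\frac{[h(x)h(x')]^{1-\Delta}}{|x-x'|^{2\Delta}}\le H_\Delta\Big(\int h\,dx\Big)^{2-2\Delta}\,.
\ee
The idea is to replace $k$ by a step function $h$, apply (\ref{HLS}), and show that the sum over step functions does not affect the leading growth. By (\ref{Fbound}), (\ref{AB}) and (\ref{Fineq}), $\F$ is at most a product of vertex factors
\be
V_i=c\,(1+s_i)^{-\epsilon}\min\big[\kappa_i^{-\Delta},\,C_0(\kappa_i')^{-\Delta}\big]\,,\qquad \epsilon=\tfrac14-\tfrac12|j|>0\,.
\ee

\paragraph{Blocks.} Fix $\delta>0$, an integer $L$, and $\Lambda>1$. Call a vertex hard if $\log(1+s_i)>\delta/L$, and let $\mathcal H$ be the set of hard vertices. Cut the sequence of vertices after each multiple of $L$, and on both sides of each hard vertex. This gives $M\le N/L+1+2|\mathcal H|$ blocks, of lengths $L_b\le L$. Let $h_b=e^{\delta l_b}$, where $l_b$ is the smallest integer for which $h_b\ge\kappa'_i$ throughout block $b$. In a block with no hard vertex $k$ varies by at most a factor $e^\delta$. So
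\be\label{Vbound}
V_i\le c\,e^\delta h_b^{-\Delta}\quad(i\notin\mathcal H)\,,\qquad V_i\le c\,e^\delta h_b^{-\Delta}\,C_0(1+s_i)^{-\epsilon}\quad(i\in\mathcal H)\,.
\ee

Adjacent blocks share a value of $k$. If $o_b$ is the sum of $\log(1+s_i)$ over block $b$, then $|l_b-l_{b-1}|\le1+(o_b+o_{b-1})/\delta$, where $l_0=o_0=0$. Since $o_b\le\delta$ for a block with no hard vertex,
\be\label{jumps}
\prod_{i\in\mathcal H}(1+s_i)^{-\epsilon}\le\exp\Big[\frac{\epsilon\delta}2\Big(3M-\sum_b|l_b-l_{b-1}|\Big)\Big]\,.
\ee
The sum of the right side over all integers $l_b$ is $C_\delta^M$, where $C_\delta=e^{3\epsilon\delta/2}\coth(\epsilon\delta/4)$.

\paragraph{Positions.} Now fix $\mathcal H$ and the $l_b$. Lay the blocks end to end on a line, giving block $b$ an interval of length $T_b=\Delta L_b/h_b$. Let $h(x)=h_b$ on this interval, so that $\int h=\Delta N$. Place the vertices in order at any points $x_i$ of their intervals. Since $k\le h$, we have $\sum_\al\om_\al(x_{\al^+}-x_{\al^-})\le\Delta N$. Averaging over the positions,
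\be\label{insert}
1\le e^{\Delta N}\prod_b\frac{L_b!}{T_b^{L_b}}\int_{\rm ordered}\prod_idx_i\prod_\al e^{-\om_\al(x_{\al^+}-x_{\al^-})}\,,\qquad
\frac{L_b!}{T_b^{L_b}}\le e\sqrt L\,\Big(\frac{h_b}{e\Delta}\Big)^{L_b}\,.
\ee
A chord with a hard endpoint at $x$ has $\om>\eta\,h(x)$, where $\eta=e^{-\delta}(1-e^{-\delta/L})$. Give a chord the weight $\zeta=1+\Lambda^2$ if $\om>\eta\min[h(x),h(x')]$, and $\zeta=1$ otherwise. Then $1\le\Lambda^{-|\mathcal H|}\prod_\al\zeta_\al$.

We insert this inequality and (\ref{insert}) into (\ref{W}), and use (\ref{Vbound}) and (\ref{jumps}). We then drop all the remaining restrictions on the energies and positions. The sum over diagrams and the integral over ordered positions are bounded by $J^n/n!$, where
\be
J=\int_{x<x'}dx\,dx'\,[h(x)h(x')]^{1-\Delta}\int\frac{d\om\,\om^{2\Delta-1}}{\Gamma(2\Delta)}\,e^{-\om(x'-x)}\,\zeta\,.
\ee
By (\ref{HLS}), the term $1$ in $\zeta$ contributes at most $\half H_\Delta(\Delta N)^{2-2\Delta}$. In the $\Lambda^2$ term, rename the endpoints so that $h(x')\le h(x)$. Then $h(x')\le\min[h(x),\om/\eta]$. The $x'$ integral of the exponential is at most $2/\om$, and
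\be
\int d\om\,\om^{2\Delta-2}\min[h(x),\om/\eta]^{1-\Delta}=\mathrm{const}\times h(x)^\Delta\,,
\ee
which converges because $0<\Delta<\half$. What remains is proportional to $\int h=\Delta N$. So this term is at most $C_2\Lambda^2N$, with $C_2$ independent of $N$ and $h$.

\paragraph{The sum.} Summing over the $l_b$ and $\mathcal H$, and writing $C_1=e\sqrt L\,C_\delta$, we find
\be
m_N\le C_1^{N/L+1}\Big(1+\frac{C_0C_1^2}\Lambda\Big)^N\Big(\frac{c\,e^{\delta+\Delta-1}}{\Delta}\Big)^N\frac1{n!}\Big[\half H_\Delta(\Delta N)^{2-2\Delta}+C_2\Lambda^2N\Big]^n\,.
\ee
We take the $n$-th root and send $n\to\infty$, then $\Lambda\to\infty$, then $L\to\infty$, and finally $\delta\to0$. This gives $m_N^{1/n}\le(1+o(1))\,\sigma^2(N/e)^{1-2\Delta}$.

\section{An inequality for connected diagrams}\label{appconn}

We prove (\ref{conn}) by induction. It is clear for $n=1$. For $n\ge2$ we first find a chord $\al$ with no chord nested inside it, whose removal leaves the diagram connected.

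Measure distances in the crossing graph from the chord that starts at vertex $1$. Among the chords at maximal distance, let $\al$ have the smallest $\al^+-\al^-$. Removing it leaves the graph connected. If $\beta$ were nested inside $\al$, any path from the first chord to $\beta$ would pass through a chord that crosses $\al$. Then $\beta$ would also be at maximal distance, and it would be shorter than $\al$. So there is no such $\beta$.

By section \ref{seczero}, $\mathcal U_\D$ depends only on the crossing graph. We may therefore rotate the diagram so that $\al^-=1$. All the vertices between $\al^-$ and $\al^+$ are now creations, and there is at least one. Let $\beta$ be the chord created at vertex $2$. Take the energies that map to the given $U$, and define $\tau_0\le\tau_1\le\tau_2$ by
\be
1=\om_\al\sinh^2\tau_0\,,\qquad 1+\om_\beta=\om_\al\sinh^2\tau_1\,,\qquad \kappa_{\al^+}=\om_\al\sinh^2\tau_2\,.
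\ee
From (\ref{Udef}), $U_\al=e^{-\tau_0-\tau_2}$. Now delete $\al$, keeping the other energies fixed. No $y_i$ increases, and $y_2$ is divided by
\be
\frac{\cosh\tau_0+\cosh\tau_1}{\sinh\tau_0+\sinh\tau_1}=\coth\frac{\tau_0+\tau_1}2\ \ge\ \coth\frac{\tau_0+\tau_2}2=\frac{1+U_\al}{1-U_\al}\,.
\ee
If $U'$ are the variables of the smaller diagram, it follows that
\be
\prod_{\D}U\le U_\al\,\frac{1-U_\al}{1+U_\al}\prod_{\D\setminus\al}U'\le(\sqrt2-1)^2\prod_{\D\setminus\al}U'\,,
\ee
which completes the induction.

\begin{thebibliography}{99}
\bibitem{LMRS} H.~W.~Lin, J.~Maldacena, L.~Rozenberg and J.~Shan, ``Looking at supersymmetric black holes for a very long time,'' arXiv:2207.00408.
\bibitem{PW} G.~Penington and E.~Witten, ``Algebras and states in super-JT gravity,'' arXiv:2412.15549.
\bibitem{GLin} G.~Lin, ``Constrained particle on a group: from propagators to correlators,'' arXiv:2606.30725.
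\bibitem{Xu} J.~Xu, ``Towards a complete solution of ${\cal N}=2$ supersymmetric double-scaled SYK with matter,'' arXiv:2612.49185.
\bibitem{BLY} J.~Boruch, H.~W.~Lin and C.~Yan, ``Exploring supersymmetric wormholes in ${\cal N}=2$ SYK with chords,'' arXiv:2308.16283.
\bibitem{CLS} Y.~Chen, H.~W.~Lin and S.~H.~Shenker, ``BPS chaos,'' arXiv:2407.19387.
\bibitem{Johnson} C.~V.~Johnson, ``Fortuitous chaos, BPS black holes, and random matrices,'' arXiv:2601.17122.
\bibitem{BFL} A.~Belin, Y.~Fu and F.~La Rocca, ``Microcanonical operator spectrum, BPS chaos and free probability theory,'' arXiv:2609.22422.
\bibitem{Lieb} E.~H.~Lieb, ``Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities,'' Ann.\ Math.\ {\bf 118} (1983) 349.
\bibitem{Nicolai} H.~Nicolai, ``On a new characterization of scalar supersymmetric theories,'' Phys.\ Lett.\ B {\bf 89} (1980) 341.
\bibitem{Yates} R.~D.~Yates, ``A framework for uplink power control in cellular radio systems,'' IEEE J.\ Sel.\ Areas Commun.\ {\bf 13} (1995) 1341.
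\bibitem{BS} M.~Bo\.zejko and R.~Speicher, ``Interpolations between bosonic and fermionic relations given by generalized Brownian motions,'' Math.\ Z.\ {\bf 222} (1996) 135.
\bibitem{GR} I.~S.~Gradshteyn and I.~M.~Ryzhik, {\it Table of Integrals, Series, and Products}, Academic Press.
\end{thebibliography}

\end{document}
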